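\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\epsilon}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cSM}{{\mathcal{SM}}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\DeclareMathOperator{\Ls}{Ls}

\title{A compactness proof of the superdiffusive limit theorem
for deterministic fast-slow systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

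\begin{abstract}
Chevyrev, Friz, Korepanov and Melbourne proved that the slow variable in
\[
  x_{k+1}^{(n)} = x_k^{(n)} + n^{-1} a(x_k^{(n)}) + n^{-1/\alpha} b(x_k^{(n)}) v(y_k)\;,
  \qquad y_{k+1} = f(y_k)\;,
\]
with $1<\alpha<2$, converges to the solution of a Marcus differential equation
whenever the rescaled Birkhoff sums of $v$ converge in the strong $\mathcal M_1$
topology and are tight in $p$-variation. We give a short, self-contained proof of
this theorem, with convergence in the original $p$-variation metric. After a change
of time, the result follows from Peano's compactness argument for Euler schemes.
No rough path theory or stability theorem for differential equations is used, and
the drift $a$ need only be bounded and Lipschitz.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A slow variable forced by a fast chaotic system often behaves like the solution of a
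stochastic differential equation. If the fast system mixes slowly, the limiting noise
can be a stable L\'evy process, and one has to determine how the slow variable
responds to its jumps. The basic model is
\begin{equation}\label{eq:fs}
  \begin{cases}
    x_{k+1}^{(n)} = x_k^{(n)} + n^{-1} a(x_k^{(n)}) + n^{-1/\alpha} b(x_k^{(n)}) v(y_k)\;,\\
    y_{k+1} = f(y_k)\;,
  \end{cases}
\end{equation}
in which $\alpha\in(1,2)$, the map $f\colon Y\to Y$ preserves a probability measure
$\mu$, and
\[
  a\colon\R^m\to\R^m\;,\qquad b\colon\R^m\to\R^{m\times d}\;,\qquad v\colon Y\to\R^d\;.
\]
Choosing $y_0$ at random gives two processes on $[0,1]$,
\begin{equation}\label{eq:WX}
  W_n(t)=n^{-1/\alpha}\sum_{j=0}^{\lfloor nt\rfloor-1}v\circ f^j\;,
  \qquad X_n(t)=x^{(n)}_{\lfloor nt\rfloor}\;.
\end{equation}

Gottwald and Melbourne~\cite{GM13} found the limit of $X_n$ when $b$ can be made
constant by a change of coordinates. General $b$ is the subject of the main theorem of
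Chevyrev, Friz, Korepanov and Melbourne~\cite[Theorem~2.6]{CFKM20}, which says roughly
the following.
\begin{quote}
  Let $v$ be bounded and let $a$, $b$ be regular enough. If $W_n$ converges weakly to
  $L$ in the strong $\mathcal M_1$ topology, and its $p$-variation is tight for a
  suitable $p<2$, then $X_n$ converges weakly to the solution of the Marcus equation
  $\mrd X=a(X)\mrd t+b(X)\diamond\mrd L$.
\end{quote}
The convergence holds jointly with $W_n$, in a metric of Chevyrev and
Friz~\cite{CF19} which controls $p$-variation and records the curves along which jumps
are made. Theorem~\ref{thm:main} below is the full statement.

The proof in~\cite{CFKM20} rests on stability theory for rough differential equations.
It introduces spaces of mixed $(q,p)$-variation to accommodate the drift. It then
replaces~\eqref{eq:fs}, one jump at a time, by the Marcus equation driven by $W_n$,
using the Lipschitz estimates of~\cite[Theorem~12.10]{FV10}. Finally it applies an
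adaptation of the continuity theorem~\cite[Theorem~3.13]{CF19}, together with several
topological results from that paper and two Skorokhod representations. Chevyrev,
Korepanov and Melbourne~\cite{CKM24} later obtained a more general theory which includes
non-Marcus limits. They construct a space of decorated paths, solve differential
equations on it, and again argue by continuity of the solution
map~\cite[Sections~2 and~8]{CKM24}.

Our proof needs no solution theory for discontinuous drivers, and it never estimates the
difference between solutions with different drivers or initial conditions. It has three
steps.
\begin{itemize}
\item[(1)] Since the jumps of $W_n$ are small, $\mathcal M_1$ convergence becomes uniform
  convergence to a \emph{continuous} path after a change of time. The
  recursion~\eqref{eq:fs} is unaffected by this change.
\item[(2)] Euler schemes whose drivers converge in this way, with bounded
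  $p$-variation, are relatively compact. Each limit point solves the equation with the
  continuous driver, and this equation is the definition of the Marcus solution.
\item[(3)] The portmanteau theorem turns the pathwise statement into weak convergence.
\end{itemize}
The one substantial estimate is Young's inequality for finite sums, whose short proof
we include. Existence and uniqueness for the limiting equation are proved along the way.

The individual tools are classical. Stretching time at jumps goes back at least to
Kurtz~\cite{K91} and was applied to Marcus equations~\cite{M81} in~\cite{KPP95}.
Comparing step paths directly with paths whose jumps have been filled in is also a
feature of~\cite{CKM24}. Step~(2) adapts Davie's version~\cite[Section~2]{D07} of
Peano's argument to a sequence of drivers, with Young's inequality~\cite{Y36} in place
of his induction. Related results for drivers converging in the $\mathcal J_1$ topology
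are in~\cite{FS15,FZ18}. Uniqueness for Young equations is due to Lyons~\cite{L94}, and
step~(3) follows the usual proof of the extended continuous mapping
theorem~\cite[Section~5]{B68}. Our contribution is to show that these tools suffice for
the whole theorem. Verifying its hypotheses for particular maps $f$ is a separate
problem, solved for Pomeau--Manneville maps in~\cite[Theorems~1.1 and~1.3]{CFKM20},
and we do not revisit it.

Section~\ref{sec:setup} contains the definitions and the statement of the theorem.
Step~(2) is carried out in Section~\ref{sec:euler}, and steps~(1) and~(3) in
Section~\ref{sec:marcus}.

\paragraph{Notation}
Paths are defined on $[0,1]$, and $u(s,t)=u(t)-u(s)$. Matrices carry the operator norm.
The set of increasing bijections of $[0,1]$ is $\Lambda$. A \emph{step path} is a path
which is constant on each interval $[t_{j-1},t_j)$ of some partition
$0=t_0<\dots<t_k=1$. Constants $C$ may change from line to line, but do not depend on
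$n$, on $\delta$, or on the time interval considered.

\section{Setup and result}
\label{sec:setup}

Here we recall the definitions from~\cite{CF19,CFKM20} that enter the statement.

\subsection{\texorpdfstring{$p$}{p}-variation}

For $p\ge1$ and a closed interval $I\subset[0,1]$, put
$\|u\|_{p,I}=\sup\bigl(\sum_j|u(t_{j-1},t_j)|^p\bigr)^{1/p}$, with the supremum over
partitions of $I$, and put $\|u\|_{p\var}=\|u\|_{p,[0,1]}$. The following properties
are immediate from the definition.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The seminorm $\|\cdot\|_{p,I}$ is nonincreasing in $p$ and lower
  semicontinuous under pointwise convergence. Composing $u$ with a nondecreasing map of
  $[0,1]$ into itself does not increase $\|u\|_{p\var}$.
\item\label{V2} If intervals $I_j$ partition $I$, then
  $\sum_j\|u\|_{p,I_j}^p\le\|u\|_{p,I}^p$. Hence, if $|x(s,t)|\le K\|u\|_{p,[s,t]}$ for
  all $[s,t]\subset I$, then $\|x\|_{p,I}\le K\|u\|_{p,I}$.
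\item\label{V3} If $1\le q<p$, then
  $\|u\|_{p,I}^p\le\|u\|_{q,I}^q\,\sup_{s,t\in I}|u(s,t)|^{p-q}$.
\end{enumerate}

\subsection{The \texorpdfstring{$\cSM_1$}{SM1} topology and its generalisation}
\label{sec:top}

A \emph{path function} $\phi$ assigns to certain pairs $(z_1,z_2)$ of points a
continuous path $\phi(z_1,z_2)$ from $z_1$ to $z_2$. The linear path function, in any
dimension, is $\ell(z_1,z_2)(s)=z_1+s(z_2-z_1)$.

Fix numbers $r_k>0$ with $R=\sum_k r_k<\infty$. Let $z$ be a c\`adl\`ag path, with the
convention $z(0-)=z(0)$. List its jump times $t_1,t_2,\dots$ by decreasing size of jump,
earlier times first in case of a tie, and suppose that $\phi$ is defined at each
$(z(t_k-),z(t_k))$. For $\delta>0$ set
\[
  \tau^\delta(t)=\frac{t+\delta\sum_{k:\,t_k\le t}r_k}{1+\delta\sum_{k:\,t_k\le1}r_k}\;.
\]
The \emph{filled path} $z^{\phi,\delta}$ takes the value $z(t)$ at $\tau^\delta(t)$. On
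the \emph{gap} $[\tau^\delta(t_k-),\tau^\delta(t_k)]$ it is $\phi(z(t_k-),z(t_k))$, with
time rescaled affinely. Its \emph{clock} $c^\delta\colon[0,1]\to[0,1]$ is the function
equal to $t$ on $[\tau^\delta(t-),\tau^\delta(t)]$. The clock is continuous,
nondecreasing and onto, and
\begin{equation}\label{eq:clock}
  \|c^\delta-\id\|_\infty\le\delta R\;.
\end{equation}

The space $\sD^{p\var}$ consists of the pairs $(z,\phi)$ with
$\|z^{\phi,1}\|_{p\var}<\infty$. Two pairs are identified if they have the same $z$ and
fill its jumps by the same paths up to reparametrisation. The metric on this
space~\cite[Remark~3.8]{CF19} is
\[
  \balpha_{p\var}\bigl((z_1,\phi_1),(z_2,\phi_2)\bigr)
  =\lim_{\delta\to0}\bsigma_{p\var}\bigl(z_1^{\phi_1,\delta},z_2^{\phi_2,\delta}\bigr)\;,
\]
where
\[
  \bsigma_{p\var}(g,h)=\inf_{\lambda\in\Lambda}
  \max\bigl\{\|\lambda-\id\|_\infty,\ |g(0)-h(0)|+\|g\circ\lambda-h\|_{p\var}\bigr\}\;.
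\]

Let $D$ be the space of c\`adl\`ag paths in $\R^d$. The completed graph $\Gamma(w)$ of a
c\`adl\`ag path $w$ is the set of $(t,\zeta)$ with $\zeta$ on the segment $[w(t-),w(t)]$.
A \emph{parametrisation} of $\Gamma(w)$ is a continuous bijection $[0,1]\to\Gamma(w)$
starting at $(0,w(0))$. The strong $\mathcal M_1$, or $\cSM_1$, distance between two
elements of $D$ is the infimum of the uniform distances between parametrisations of
their completed graphs. We always give $D$ this metric.

For $w\in D$, write $\hat w=w^{\ell,1}$, and let $c=c^1$ and $\tau=\tau^1$ be the
associated maps, so that $w=\hat w\circ\tau$. Then $(c,\hat w)$ is a parametrisation of
$\Gamma(w)$. It is a homeomorphism by compactness, so the parametrisations of
$\Gamma(w)$ are exactly the maps $(c,\hat w)\circ\rho$ with $\rho\in\Lambda$. In
particular, they all have nondecreasing first component.

\subsection{Marcus differential equations}

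For a partition $P=\{t_0<\dots<t_k\}$ of an interval, a matrix-valued path $g$ and a
vector-valued path $u$, let
\[
  S_P(g,u)=\sum_{j=1}^k g(t_{j-1})\,u(t_{j-1},t_j)\;.
\]
Put $F=(a,b)\colon\R^m\to\R^{m\times(1+d)}$. Let $u$ be a continuous path in $\R^{1+d}$
of finite $p$-variation, where $p<2$. A \emph{solution} of the Young equation
\begin{equation}\label{eq:young}
  \mrd x=F(x)\mrd u\;,\qquad x(0)=\xi\;,
\end{equation}
is a continuous path $x$ of finite $p$-variation which starts at $\xi$ and satisfies
$S_P(F(x),u)\to x(s,t)$, for all $s<t$, as the mesh of the partition $P$ of $[s,t]$
tends to zero.

Given $w\in D$, let $\hat x$ solve~\eqref{eq:young} with $u=(c,\hat w)$. By definition,
$x=\hat x\circ\tau$ then solves the \emph{Marcus equation}
\begin{equation}\label{eq:marcus}
  \mrd x=a(x)\mrd t+b(x)\diamond\mrd w\;,\qquad x(0)=\xi\;.
\end{equation}
The path function on $\R^{d+m}$ which goes with this equation is
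\[
  \phi_b\bigl((w_1,x_1),(w_2,x_2)\bigr)(s)=\bigl(w_1+s(w_2-w_1),\,\Pi(s)\bigr)\;,
\]
where $\Pi'=b(\Pi)(w_2-w_1)$ and $\Pi(0)=x_1$. It is defined when $\Pi(1)=x_2$.

\subsection{Main result}

Let $1<\alpha\le\alpha'<2$, $v\in L^\infty(\mu)$ and $x_0^{(n)}=\xi_n\to\xi$. Assume that
$a$ is bounded and Lipschitz, and that $b\in C^\gamma$ for some $\gamma>\alpha'$.
Lowering $\gamma$ weakens this assumption, so we take $\gamma\in(\alpha',2)$. The
assumption then means that $b$ and $Db$ are bounded and that $Db$ is H\"older with
exponent
\[
  \theta=\gamma-1\in(0,1)\;.
\]
The processes~\eqref{eq:WX} are considered on $(Y,\PP)$, where $\PP$ is $\mu$ or any
probability measure absolutely continuous with respect to $\mu$.

\begin{thm}\label{thm:main}
Assume that
\begin{itemize}
\item $W_n$ converges weakly in $(D,\cSM_1)$ to a process $L$;
\item for every $p>\alpha'$, the random variables $\|W_n\|_{p\var}$ form a tight family.
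\end{itemize}
Then almost surely $\|L\|_{p\var}<\infty$ for all $p>\alpha'$, and~\eqref{eq:marcus}
with $w=L$ has a unique solution $X$. Moreover, for every $p>\alpha'$,
\[
  ((W_n,X_n),\ell)\to_w((L,X),\phi_b)
  \quad\text{in }\bigl(\sD^{p\var}([0,1],\R^{d+m}),\balpha_{p\var}\bigr)\;.
\]
\end{thm}

\begin{rmk}
This is~\cite[Theorem~2.6]{CFKM20}, except that there $a\in C^\beta$ for some $\beta>1$.
As in that paper, solutions are understood with an exponent $p\in(\alpha',\gamma)$. A
solution for one exponent is a solution for any larger one, so $X$ does not depend on
this choice.
\end{rmk}

By~\ref{V1}, $\balpha_{p\var}$ is nonincreasing in $p$, so it is enough to treat
$p<\gamma$. For the rest of the paper we fix exponents
\[
  \alpha'<q<p<\gamma\;.
\]

\section{Euler schemes with a continuous limiting driver}
\label{sec:euler}

An \emph{Euler path} driven by a step path $u$ in $\R^{1+d}$ is a step path $x$ in
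$\R^m$ with $x(t)-x(t-)=F(x(t-))(u(t)-u(t-))$ for all $t$. It is determined by $x(0)$.

\begin{thm}\label{thm:euler}
Let $u_n$ be step paths in $\R^{1+d}$ with $\sup_n\|u_n\|_{q\var}<\infty$. Suppose that
they converge uniformly to a continuous path $u$ whose first component is
nondecreasing. Let $x_n$ be Euler paths driven by $u_n$, with $x_n(0)\to\xi$.
Then~\eqref{eq:young} has a unique solution $x$, and
\[
  \|x_n-x\|_\infty\to0\;,\qquad \sup_n\|x_n\|_{q\var}<\infty\;.
\]
\end{thm}

We keep these hypotheses throughout the section. By~\ref{V1} we have
$\|u\|_{q\var}<\infty$. Hence~\ref{V3} and the uniform continuity of $u$ give
\begin{equation}\label{eq:small}
  \lim_{n\to\infty}\|u_n-u\|_{p\var}=0\;,\qquad
  \lim_{h\to0}\omega(h)=0\;,
  \quad\text{where }\ \omega(h)=\sup_{|I|\le h}\|u\|_{p,I}\;.
\end{equation}
Two lemmas precede the proof. The first is Young's inequality~\cite{Y36}.

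\begin{lemma}\label{lem:young}
For any paths $g$, $w$ and any partition $P$ of $I=[s,t]$,
\[
  |S_P(g,w)-g(s)w(s,t)|\le K\|g\|_{p/\theta,I}\,\|w\|_{p,I}\;,
  \qquad K=\sum_{k\ge1}k^{-\gamma/p}<\infty\;.
\]
\end{lemma}

\begin{proof}
Suppose that $P$ has interior points $t_1<\dots<t_k$, where $k\ge1$. Deleting $t_j$
changes $S_P(g,w)$ by at most $d_j=|g(t_{j-1},t_j)|\,|w(t_j,t_{j+1})|$. H\"older's
inequality with exponents $\gamma/\theta$ and $\gamma$ gives
\[
  \sum_{j=1}^k d_j^{\,p/\gamma}\le\bigl(\|g\|_{p/\theta,I}\|w\|_{p,I}\bigr)^{p/\gamma}\;.
\]
So $d_j\le k^{-\gamma/p}\|g\|_{p/\theta,I}\|w\|_{p,I}$ for some $j$. Delete that point
and repeat. When no interior point is left, the sum equals $g(s)w(s,t)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Equation~\eqref{eq:young} has at most one solution.
\end{lemma}

\begin{proof}
Write $u=(c,w)$, with $c$ the nondecreasing component. Let $x$, $\tilde x$ be solutions
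and $e=\tilde x-x$. Then
\[
  g:=b(\tilde x)-b(x)=Be\;,\qquad
  B(t)=\int_0^1Db\bigl(x(t)+\sigma e(t)\bigr)\mrd\sigma\;.
\]
The path $B$ is bounded. It has finite $p/\theta$-variation, because
$|B(s,t)|\le C(|x(s,t)|+|\tilde x(s,t)|)^\theta$.

Suppose that $e$ vanishes at the left endpoint of an interval $I$, and put
$E=\|e\|_{p,I}<\infty$. Then $|e|\le E$ on $I$, and the identity
$g(s,t)=B(t)e(s,t)+B(s,t)e(s)$ shows that $\sup_I|g|+\|g\|_{p/\theta,I}\le CE$. For
$[s,t]\subset I$, the increment $e(s,t)$ is a limit of sums
\[
  S_P\bigl(a(\tilde x)-a(x),c\bigr)+S_P(g,w)
\]
over partitions of $[s,t]$. The first term has norm at most $CE\,c(s,t)$, since $a$ is
Lipschitz and $c$ is nondecreasing. The second has norm at most $CE\|w\|_{p,[s,t]}$ by
Lemma~\ref{lem:young}. Thus $|e(s,t)|\le CE\|u\|_{p,[s,t]}$, and~\ref{V2} gives
$E\le C\omega(|I|)E$. Choose $h>0$ with $C\omega(h)<1$. Then $e$ vanishes on $[0,h]$,
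hence on $[h,2h]$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $I=[s,t]$, and let $P$ consist of $s$, $t$ and the jump times of $u_n$ between them.
Then $x_n(s,t)=S_P(F(x_n),u_n)$. Being bounded and Lipschitz, $F$ is $\theta$-H\"older,
so $\|F(x_n)\|_{p/\theta,I}\le C\|x_n\|_{p,I}^\theta$. By Lemma~\ref{lem:young},
\begin{equation}\label{eq:key}
  |x_n(s,t)-F(x_n(s))u_n(s,t)|\le C\|x_n\|_{p,I}^\theta\,\|u_n\|_{p,I}\;.
\end{equation}
Put $N_n=\|x_n\|_{p\var}$, which is finite since $x_n$ is a step path.
By~\eqref{eq:key},
\[
  |x_n(s,t)|\le C(1+N_n^\theta)\|u_n\|_{p,I}\;,
\]
so $N_n\le C(1+N_n^\theta)$ by~\ref{V2}. As $\theta<1$, the sequence $N_n$ is bounded.
The last display now reads $|x_n(s,t)|\le C\|u_n\|_{p,I}\le C\|u_n\|_{q,I}$,
and~\ref{V2} yields
\begin{equation}\label{eq:apriori}
  \|x_n\|_{p,I}\le C\|u_n\|_{p,I}\;,\qquad \sup_n\|x_n\|_{q\var}<\infty\;.
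\end{equation}
In particular, the paths $x_n$ are uniformly bounded and
\begin{equation}\label{eq:equi}
  |x_n(s,t)|\le C\omega(t-s)+C\|u_n-u\|_{p\var}\;.
\end{equation}

Any subsequence of $(x_n)$ has a further subsequence which converges at all rational
times. By~\eqref{eq:equi} and~\eqref{eq:small}, the latter is uniformly Cauchy and its
limit $x$ is continuous. Also $x(0)=\xi$, and $\|x\|_{p\var}<\infty$ by~\ref{V1}.
Substituting~\eqref{eq:apriori} in~\eqref{eq:key} and passing to the limit, we obtain
\[
  |x(s,t)-F(x(s))u(s,t)|\le C\|u\|_{p,[s,t]}^\gamma\;.
\]
Sum this over the intervals of a partition $P$ of $[s,t]$ with mesh $h$. By~\ref{V2},
\[
  |x(s,t)-S_P(F(x),u)|\le C\omega(h)^{\gamma-p}\|u\|_{p\var}^p\to0
  \quad\text{as }h\to0\;.
\]
Thus $x$ solves~\eqref{eq:young}. By Lemma~\ref{lem:unique} the limit is the same for
every subsequence, so the whole sequence converges to it.
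\end{proof}

\section{Convergence to the Marcus equation}
\label{sec:marcus}

In this section we prove a pathwise version of Theorem~\ref{thm:main} and then deduce
the theorem itself.

\subsection{Pathwise convergence}

Let $\cW_n$ be the set of $w\in D$ which satisfy $w(t)=w(\lfloor nt\rfloor/n)$ and have
jumps of size at most $n^{-1/\alpha}\|v\|_\infty$. Then $W_n\in\cW_n$ almost surely. For
$w_n\in\cW_n$, let $x_n$ be the Euler path which starts at $\xi_n$ and is driven by
$t\mapsto(\lfloor nt\rfloor/n,w_n(t))$. For $w\in D$, let $x$ be the solution
of~\eqref{eq:marcus}, whenever it exists and is unique. Define
\[
  G_n(w_n)=((w_n,x_n),\ell)\;,\qquad G(w)=((w,x),\phi_b)\;.
\]
By~\eqref{eq:fs}, $G_n(W_n)=((W_n,X_n),\ell)$.

\begin{thm}\label{thm:path}
Let $n$ run through an infinite set of positive integers. Suppose that $w_n\in\cW_n$,
that $\sup_n\|w_n\|_{q\var}<\infty$, and that $w_n\to w$ in $(D,\cSM_1)$. Then
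$\|w\|_{q\var}<\infty$, $G(w)$ is a well-defined element of $\sD^{p\var}$, and
$\balpha_{p\var}(G_n(w_n),G(w))\to0$.
\end{thm}

We shall twice use the following observation. If a path $z$ satisfies
$z(t)=z(\lfloor nt\rfloor/n)$ and has jumps of size at most $\eps$, then
\begin{equation}\label{eq:graph}
  |\zeta-z(t')|\le2\eps
  \qquad\text{whenever }(t,\zeta)\in\Gamma(z)\text{ and }|t-t'|\le1/n\;.
\end{equation}
Indeed, both $\zeta$ and $z(t')$ are within $\eps$ of $z(t)$.

\begin{lemma}\label{lem:time}
In the setting of Theorem~\ref{thm:path}, there are $\lambda_n\in\Lambda$ such that
$(\lambda_n,w_n\circ\lambda_n)\to(c,\hat w)$ uniformly.
\end{lemma}

\begin{proof}
Choose parametrisations of $\Gamma(w_n)$ and $\Gamma(w)$ whose uniform distance tends to
zero. After composing both with the same element of $\Lambda$, we may assume that the
second is $(c,\hat w)$. Call the first $(c_n,\zeta_n)$. Since $c_n$ is continuous,
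nondecreasing and onto,
\[
  \lambda_n=(1-\tfrac1n)c_n+\tfrac1n\id
\]
belongs to $\Lambda$. We have $\|\lambda_n-c_n\|_\infty\le1/n$, so
$\|w_n\circ\lambda_n-\zeta_n\|_\infty\le2n^{-1/\alpha}\|v\|_\infty$ by~\eqref{eq:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The step paths $u_n=(\lfloor n\lambda_n\rfloor/n,\,w_n\circ\lambda_n)$ converge uniformly
to $u=(c,\hat w)$, and $\|u_n\|_{q\var}\le1+\|w_n\|_{q\var}$. The Euler path driven by
$u_n$ and starting at $\xi_n$ is $x_n\circ\lambda_n$. By Theorem~\ref{thm:euler},
equation~\eqref{eq:young} has a unique solution $\hat x$. Moreover, with $z_n=(w_n,x_n)$
and $\hat z=(\hat w,\hat x)$,
\begin{equation}\label{eq:conv}
  \|z_n\circ\lambda_n-\hat z\|_\infty\to0\;,\qquad
  \|\hat z\|_{q\var}\le\sup_n\|z_n\|_{q\var}<\infty\;,
\end{equation}
where we also used~\ref{V1}. So $x=\hat x\circ\tau$ is the unique solution
of~\eqref{eq:marcus}, and $z=(w,x)=\hat z\circ\tau$ has finite $q$-variation. It remains
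to express~\eqref{eq:conv} in terms of the filled paths which define $\balpha_{p\var}$.

\emph{The filled path of $z$.}
Since $\hat z$ is continuous, $z$ and $w$ have the same jump times. On the gap
$[\tau(t-),\tau(t)]$ at such a time, $c$ is constant and $\hat w$ is affine. After
rescaling time, \eqref{eq:young} is there the ordinary differential equation for $\Pi$.
So $\hat z$ runs through $\phi_b(z(t-),z(t))$ on this gap, and $z^{\phi_b,\delta}$
differs from $\hat z$ only in the lengths given to the gaps. Precisely, let $c^\delta$
be the clock of $z^{\phi_b,\delta}$, and let $\rho_\delta\in\Lambda$ map each point or
interval $\{c^\delta=t\}$ affinely onto $\{c=t\}$. Then
\begin{equation}\label{eq:rho}
  z^{\phi_b,\delta}=\hat z\circ\rho_\delta\;,\qquad c^\delta=c\circ\rho_\delta\;.
\end{equation}
In particular $G(w)\in\sD^{p\var}$.

\emph{The filled path of $z_n$.}
Let $\delta R\le1/n$. We claim that
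\begin{equation}\label{eq:polygon}
  \|z_n^{\ell,\delta}-z_n\|_\infty\le Cn^{-1/\alpha}\;,\qquad
  \|z_n^{\ell,\delta}\|_{q\var}\le\|z_n\|_{q\var}\;.
\end{equation}
The jumps of $z_n$ have size at most $Cn^{-1/\alpha}$ because $F$ is bounded, so the
first bound follows from~\eqref{eq:clock} and~\eqref{eq:graph}. Next, $z_n^{\ell,\delta}$
is the composition of the piecewise linear interpolation of the values $z_n(k/n)$ with a
nondecreasing map. This interpolation is the average
$t\mapsto\int_0^1z_n(\min\{t+\sigma/n,1\})\mrd\sigma$, so the second bound follows
from~\ref{V1} and Minkowski's inequality.

\emph{The distance.}
Take $\lambda=\lambda_n\circ\rho_\delta$ in the definition of $\bsigma_{p\var}$.
By~\eqref{eq:rho} and~\eqref{eq:clock},
\[
  \|\lambda-\id\|_\infty\le\|\lambda_n-c\|_\infty+\delta R\;,\qquad
  z_n^{\ell,\delta}\circ\lambda-z^{\phi_b,\delta}
  =(z_n^{\ell,\delta}\circ\lambda_n-\hat z)\circ\rho_\delta\;.
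\]
By~\eqref{eq:conv} and~\eqref{eq:polygon}, the last path has $q$-variation at most $C$
and uniform norm at most
$\eta_n=\|z_n\circ\lambda_n-\hat z\|_\infty+Cn^{-1/\alpha}$. Applying~\ref{V3} and
letting $\delta\to0$ with $n$ fixed, we find that
\[
  \balpha_{p\var}(G_n(w_n),G(w))\le\|\lambda_n-c\|_\infty+\eta_n+C\eta_n^{1-q/p}\;.
\]
The right-hand side tends to zero as $n\to\infty$.
\end{proof}

\subsection{Weak convergence}

For sets $A_n\subset D$, let $\Ls A_n=\bigcap_N\overline{\bigcup_{n\ge N}A_n}$. This
closed set consists of the limits of sequences $w_{n_j}\in A_{n_j}$ with
$n_1<n_2<\cdots$. For $M=1,2,\dots$ put
\[
  \cW_{n,M}=\{w\in\cW_n:\|w\|_{q\var}\le M\}\;,\qquad
  H_M=\Ls\cW_{n,M}\;,\qquad H=\bigcup_M H_M\;.
\]
By Theorem~\ref{thm:path}, paths in $H$ have finite $q$-variation and $G$ is defined on
$H$. We first check the measurability which is implicit in Theorem~\ref{thm:main}.

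\begin{lemma}\label{lem:meas}
The map $G\colon H\to\sD^{p\var}$ is Borel, and each $G_n(W_n)$ is measurable.
\end{lemma}

\begin{proof}
Let $w^j\to w$ in $H_M$. By Theorem~\ref{thm:path} there are $n_1<n_2<\cdots$ and
$w_{n_j}\in\cW_{n_j,M}$ such that $w_{n_j}$ is within $1/j$ of $w^j$ and
$G_{n_j}(w_{n_j})$ is within $1/j$ of $G(w^j)$. Then $w_{n_j}\to w$, so
$G_{n_j}(w_{n_j})\to G(w)$ by the same theorem. Hence $G(w^j)\to G(w)$, and $G$ is
continuous on each of the closed sets $H_M$.

If step paths $z$, $z'$ have the same jump times and starting point, matching their gaps
affinely shows that $\balpha_{p\var}((z,\ell),(z',\ell))\le\|z-z'\|_{1\var}$. So on each
of the finitely many events which specify the jump times of $(W_n,X_n)$, the element
$G_n(W_n)$ is a continuous function of $(v,v\circ f,\dots,v\circ f^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_n\subset D$ be such that $\{W_n\in A_n\}$ are events. Apply the portmanteau
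theorem to the closed set $\overline{\bigcup_{n\ge N}A_n}$ and let $N\to\infty$. This
gives
\begin{equation}\label{eq:port}
  \limsup_{n\to\infty}\PP(W_n\in A_n)\le\PP(L\in\Ls A_n)\;.
\end{equation}
By tightness, $\eps_M=\sup_n\PP(W_n\notin\cW_{n,M})$ tends to zero as $M\to\infty$.
Taking $A_n=\cW_{n,M}$ in~\eqref{eq:port} shows that $\PP(L\in H_M)\ge1-\eps_M$. Hence
$L\in H$ almost surely. In particular, almost surely $\|L\|_{p\var}<\infty$ and the
Marcus equation has a unique solution $X$.

Now let $\cC\subset\sD^{p\var}$ be closed, and take $A_n=\cW_{n,M}\cap G_n^{-1}(\cC)$.
By Theorem~\ref{thm:path}, $G$ maps $\Ls A_n$ into $\cC$. So~\eqref{eq:port} gives
\[
  \limsup_{n\to\infty}\PP(G_n(W_n)\in\cC)\le\PP(G(L)\in\cC)+\eps_M\;.
\]
Let $M\to\infty$. By the portmanteau theorem, $G_n(W_n)\to_wG(L)=((L,X),\phi_b)$.
\end{proof}

\begin{rmk}
The derivative of $b$ is used only in Lemma~\ref{lem:unique}. Suppose that $a$ and $b$
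are merely bounded and Lipschitz, and fix $p\in(\alpha',2)$. Suppose also that $L$ lies
almost surely in a Borel set $U\subset D$ of drivers for which~\eqref{eq:marcus} has at
most one solution with this exponent. Then the convergence in Theorem~\ref{thm:main}
still holds for this $p$. To see this, choose any $\gamma\in(p,2)$, restrict
Theorem~\ref{thm:path} to $w\in U$, and intersect $H_M$ and $\Ls A_n$ with $U$ in the
last two proofs.
\end{rmk}

\end{document}
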